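\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\TT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short solution of the pyjama problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malikiosis, Matolcsi and Ruzsa proved that finitely many rotations
of the vertical strips of half-width $\e$ around the integers cover
the plane if $\e>\frac15$, and Manners extended this to all $\e>0$
by means of $p$-adic dynamics. We give a short proof for all
$\e>0$, which uses only compactness, Pontryagin duality, and the
fact that the chords of a circular arc fill an open set of vectors.
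\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the pyjama problem of Iosevich,
Kolountzakis and Matolcsi \cite{ikm}. We identify $\R^2$ with $\Co$,
and write $\langle x,z\rangle$ for the Euclidean inner product. For
$t$ in $\R$ or in $\TT=\R/\ZZ$, let $\|t\|$ be the distance from $t$
to the integers. The pyjama of half-width $\e$ is the set
\[E_\e:=\{x\in\Co : \|\mathrm{Re}\,x\|\le\e\},\]
and the problem asks if finitely many of its rotations about the
origin can cover the plane. We use the terminology of \cite{mmr}.

\begin{definition}\label{def1}
A number $\e>0$ has the \emph{finite rotation property} if
$\Co=u_1E_\e\cup\dots\cup u_nE_\e$ for some unit vectors
$u_1,\dots,u_n$. The infimum of all such numbers is denoted by
$\e_0$.
\end{definition}

Note that a point $x$ lies in $uE_\e$ precisely when
$\|\langle x,u\rangle\|\le\e$.

\medskip

Let us recall what is known. The problem grew out of a question of
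R\'ev\'esz on the distances occurring in sets of positive density.
Three rotations are enough for $\e=\frac13$. Malikiosis, Matolcsi and
Ruzsa \cite{mmr} showed that no periodic covering exists for smaller
$\e$. Their main theorem is a criterion for $\e_0\le\e$ in terms of a
difference set in a torus. They deduced from it that
$\e_0\le\frac15$, and conjectured that $\e_0=0$.

\medskip

The conjecture was proved by Manners \cite{manners}. He established
an analogue of Furstenberg's $\times2,\times3$ theorem
\cite{furstenberg} on a quotient of $\Co\times\Q_5\times\Q_{13}$,
used it to locate the points missed by a family of rational
rotations, and covered those points with irrational rotations.
Kravitz and Leng \cite{kl} made this approach quantitative, and Li
\cite{li} reduced the number of rotations to
$\exp((\log\e^{-1})^{O(1)})$. One can also deduce $\e_0=0$ from the
recent rigidity theorem of \cite{oai} for rotation-invariant measures
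on the characters of the algebraic plane (see \cite[Theorem 5.1]{ls}
for the statement). None of these results is used below.

\medskip

We will prove directly that every $\e>0$ has the finite rotation
property (Theorem \ref{thm:main}). This contains the main theorem of
\cite{mmr}, with no need for its hypothesis. The proof involves no
number theory and no measures, and we never have to choose the
rotations, study the linear relations among them, or describe the
region they leave uncovered.

\medskip

In Section \ref{sec:compact} we pass from uncovered points to
characters which stay away from $0$ on the unit circle, and show that
the multiples of such a character are dense among all characters.
Both steps go back to \cite[Lemmas 4.1 and 4.2]{mmr}; we prove them
here, the second by a shorter argument. The use of differences of
unit vectors is also taken from \cite{mmr}.

\medskip

The new step is in Section \ref{sec:cover}. We show that the values
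of such a character on an arc can be pushed up by $\e/2$, at the cost
of halving the arc and changing the character. This cannot go on
forever. The model for the iteration is Boshernitzan's proof
\cite{bosh} of Furstenberg's theorem, which Manners also follows.
There one repeatedly intersects an invariant set with translates by
torsion points, after passing to a subsemigroup that fixes them. We
translate by a continuous character instead, which is nearly fixed by
small rotations, and pass to a shorter arc.

\section{A compactness argument}\label{sec:compact}

Let $\Gamma$ be the group of all additive homomorphisms
$\gamma:\Co\to\TT$, continuous or not, with the topology of pointwise
convergence. It is a closed subgroup of $\TT^{\Co}$, and hence a
compact Hausdorff group. For $x,w\in\Co$ and $\gamma\in\Gamma$ we
define elements $\gamma_x$ and $w\gamma$ of $\Gamma$ by
\[\gamma_x(z):=\langle x,z\rangle \bmod 1,\qquad
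(w\gamma)(z):=\gamma(wz).\]
The map $w\mapsto w\gamma$ is additive. Fix $0<\e<\frac12$, and put
\[Y:=\{\gamma\in\Gamma : \|\gamma(u)\|\ge\e
\text{ for all unit vectors } u\}.\]
The set $Y$ is closed, and $uY=Y$ whenever $|u|=1$.

\begin{lemma}\label{compact}
If $Y$ is empty, then $\e$ has the finite rotation property.
\end{lemma}

\begin{proof}
The open sets $\{\gamma:\|\gamma(u)\|<\e\}$, where $|u|=1$, cover
$\Gamma$. By compactness, those belonging to some $u_1,\dots,u_n$
already cover it. In particular, for each $x\in\Co$ there is a $j$
with $\|\gamma_x(u_j)\|<\e$, and then $x\in u_jE_\e$.
\end{proof}

We need one consequence of Pontryagin duality
\cite[Sections 1.2, 1.7, 2.1 and 2.2]{rudin}. Any subgroup of a
locally compact abelian group which is not dense lies in the kernel
of a non-zero continuous homomorphism to $\TT$. For the group
$\Co\times\Gamma$, where $\Co$ has the Euclidean topology, the
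continuous homomorphisms to $\TT$ are the maps
\[(w,\alpha)\mapsto\alpha(z)-\gamma_x(w)\qquad(x,z\in\Co).\]

\begin{lemma}\label{dense}
If $\gamma\in Y$ and $U\subset\Co$ is a non-empty open set, then
$\{w\gamma:w\in U\}$ is dense in $\Gamma$.
\end{lemma}

\begin{proof}
It suffices to show that the subgroup $\{(w,w\gamma):w\in\Co\}$ is
dense in $\Co\times\Gamma$. If it is not, then by duality there is a
pair $(x,z)\ne(0,0)$ such that
\[\gamma(wz)=\gamma_x(w)\qquad\text{for all } w\in\Co.\]
Here $z\neq0$, since $z=0$ would give $\gamma_x=0$ and thus $x=0$.
Take $w$ orthogonal to $x$ and of length $1/|z|$. Then $\gamma$
vanishes at the unit vector $wz$, contrary to $\gamma\in Y$.
\end{proof}

\section{Covering with any $\e>0$}\label{sec:cover}

For $\gamma\in Y$ and $t\in\R$, let $f_\gamma(t)$ be the real number
in $[\e,1-\e]$ which represents $\gamma(e^{it})$. For each fixed $t$
this is a continuous function of $\gamma\in Y$.

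\begin{lemma}\label{push}
Let $\gamma\in Y$ and $0<\delta\le1$, and assume that
$f_\gamma(t)\ge a$ for $|t|\le\delta$. Then there is an $\alpha\in Y$
such that $f_\alpha(t)\ge a+\e/2$ for $|t|\le\delta/2$.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the closure of
$\{e^{is}\gamma:|s|\le\delta/2\}$. As
$f_{e^{is}\gamma}(t)=f_\gamma(s+t)$, we get by continuity that
\begin{equation}\label{lower}
f_\beta(t)\ge a\qquad\text{for all }\beta\in Z
\text{ and }|t|\le\delta/2.
\end{equation}

The chords
\[e^{i(p+q)}-e^{i(p-q)}=2ie^{ip}\sin q\qquad(0<p,q<\delta/4)\]
form an open sector $U$, and $w\gamma\in Z-Z$ for every $w\in U$.
So the compact set $Z-Z$ is dense by Lemma \ref{dense}, that is,
$Z-Z=\Gamma$. In particular, there are $\alpha,\beta\in Z$ with
$\alpha=\beta+\gamma_x$, where $x=(\e,0)$.

\medskip

Let $|t|\le\delta/2$, so that $\frac12\le\cos t\le1$. Evaluating at
$e^{it}$ we obtain
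\[f_\alpha(t)\equiv f_\beta(t)+\e\cos t\pmod 1.\]
Both sides lie in $(0,1]$, hence they are equal as real numbers.
Now \eqref{lower} gives $f_\alpha(t)\ge a+\e/2$.
\end{proof}

The main result follows by iteration.

\begin{theorem}\label{thm:main}
Every $\e>0$ has the finite rotation property. Thus $\e_0=0$.
\end{theorem}

\begin{proof}
We may assume that $\e<\frac12$, for otherwise $E_\e=\Co$. By Lemma
\ref{compact} it is enough to show that $Y$ is empty. Any
$\gamma\in Y$ would satisfy the assumption of Lemma \ref{push} with
$a=\e$ and $\delta=1$. Applying the lemma $k$ times, we would find an
$\alpha\in Y$ with $f_\alpha(0)\ge\e+k\e/2$. This is impossible for
$k\ge2/\e$, because $f_\alpha(0)<1$.
\end{proof}

In particular we recover \cite[Theorem 4.3 and Corollary 4.5]{mmr}.

\begin{corollary}
Let $\e>0$, and let $u_1,\dots,u_n$ be unit vectors. Let $S$ be the
group of those $(x_1,\dots,x_n)\in\TT^n$ which satisfy every integer
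linear relation satisfied by $(u_1,\dots,u_n)$, and put
$X_\e=S\cap(\e,1-\e)^n$. If $X_\e-X_\e$ is not dense in $S$, then
$\e_0\le\e$. Moreover, the plane is covered by finitely many
rotations of $E_{1/5}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} we have $\e_0=0\le\e$, whatever the set
$X_\e$ is, and $\frac15$ has the finite rotation property.
\end{proof}

Two comments on the proof are in order.

\medskip

First, rotations from $\Q(i)$ give periodic arrangements, so they
cannot cover the plane for $\e<\frac13$ by \cite[Theorem 2.3]{mmr}.
Our argument needs irrational rotations when it fills the sector $U$
with chords. Indeed, if $w=u-u'\neq0$ and $|u|=|u'|=1$, then
\[u=w\left(\tfrac12\pm i\sqrt{|w|^{-2}-\tfrac14}\right),\]
and for $w\in\Q(i)$ the square root is in general irrational.

\medskip

Second, like the compactness arguments of \cite{mmr} and
\cite{manners}, the proof is not effective. It gives no bound on the
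number of rotations; for such bounds we refer to \cite{kl,li}.

\end{document}
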